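\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Klee's Farthest Point Problem in $L_p$\\[2pt]
and in Uniformly Smooth Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bounded set in a Banach space is uniquely remotal if every point of the
space has exactly one farthest point in it. Klee's problem asks whether such
a set must be a singleton. We show that the answer is negative in every
infinite-dimensional $L_p(\mu)$, $1<p<\infty$, and in every separable
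infinite-dimensional space with modulus of smoothness $O(t^2)$. The bound
$O(t^2)$ is sharp: whenever $\omega(t)/t^2\to\infty$ as $t\to0$, the answer
is positive for some uniformly convex renorming of $\ell_2$ with modulus of
smoothness $O(\omega(t))$.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Farthest point, uniquely remotal set, support
functional, modulus of smoothness, convex body.

\section{Introduction}

All spaces are real. For a nonempty bounded subset $D$ of a Banach space
$X$, put
\[
 r_D(x):=\sup_{y\in D}\norm{x-y},\qquad x\in X.
\]
The set $D$ is \emph{uniquely remotal} if, for every $x\in X$, this supremum
is attained at exactly one point of $D$.

The existence of maximizers is a question of Bishop--Phelps type. Edelstein
\cite{Edelstein} proved that $r_D(x)$ is attained for a dense set of $x$
when $D$ is closed and $X$ is uniformly convex. Other natural convex
functions behave worse. Luo \cite{Luo} recently found a convex body in
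complex $c_0$ whose image under each nonzero functional has no point
farthest from the origin.

The corresponding uniqueness question is the \emph{farthest point problem},
which goes back to Klee \cite{Klee}: must a uniquely remotal subset of $X$
be a singleton? The answer is positive for compact sets \cite{Klee}, for
sets with a continuous farthest point map \cite{Blatter}, and for all sets
in finite-dimensional spaces and in $c_0$ \cite{Asplund67}. In a Hilbert
space, inversion in a suitable sphere turns a nonconvex Chebyshev set into a
uniquely remotal set with more than one point \cite{Klee,Asplund69}.
Nonconvex Chebyshev sets in Hilbert space have just been constructed in
\cite{Cheb}, so the answer there is negative. Inversion is available only
for Euclidean norms, and this argument gives no information about $\ell_p$
or $L_p$ for $p\neq2$.

We settle the problem for all reflexive $L_p$-spaces, and we determine
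exactly how much uniform smoothness forces a negative answer. We write $B_X$
and $S_X$ for the closed unit ball and the unit sphere of $X$, and
\[
 \rho_X(t):=\sup\Bigl\{\tfrac12\bigl(\norm{x+ty}+\norm{x-ty}\bigr)-1:
 x,y\in S_X\Bigr\}
\]
for its modulus of smoothness.

\begin{theorem}\label{thm:negative}
Let $X$ be an infinite-dimensional Banach space, and assume that either
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $X=L_p(\mu)$, where $1<p<\infty$ and $\mu$ is $\sigma$-finite, or
\item $X$ is separable and $\rho_X(t)=O(t^2)$.
\end{enumerate}
Then $X$ contains a uniquely remotal set with more than one point. If $X$ is
strictly convex, as it is in case \textup{(a)}, then for every
$\eps\in(0,1)$ there is a closed convex uniquely remotal set $D$ with
\[
 (1-\eps)B_X\subset D\subset B_X.
\]
\end{theorem}

If $D\subset X$ is uniquely remotal, so is $D\times\{0\}\subset X\oplus_pY$.
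Hence the answer is negative in every infinite-dimensional $L_p(\mu)$,
$1<p<\infty$, whether or not $\mu$ is $\sigma$-finite. For $2\le p<\infty$,
case (b) also covers all infinite-dimensional closed subspaces and quotients
of $L_p[0,1]$.

One might expect the same conclusion in every infinite-dimensional uniformly
convex and uniformly smooth space. This is false, even for norms that are
almost Euclidean.

\begin{theorem}\label{thm:positive}
Let $\omega:(0,1]\to(0,\infty)$ be increasing, with $\omega(t)/t^2\to\infty$
as $t\to0$, and let $\eps>0$. There is a uniformly convex and uniformly
smooth space $X=(\ell_2,\norm{\cdot})$ such that
\[
 \norm{\cdot}_{\ell_2}\le\norm{\cdot}\le(1+\eps)\norm{\cdot}_{\ell_2},
 \qquad \rho_X(t)=O(\omega(t)),
\]
and every uniquely remotal subset of $X$ is a singleton.
\end{theorem}

Thus, if $\omega$ is increasing and $\omega(t)/t^2$ is nonincreasing, the
condition $\rho_X=O(\omega)$ forces a negative answer in separable
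infinite-dimensional spaces if and only if $\omega(t)=O(t^2)$. We do not
treat $L_1[0,1]$, or nonseparable spaces in case (b).

Theorem \ref{thm:negative} is proved in Section 2, without using
\cite{Cheb}. We construct a convex function on $B_{X^*}$, each linear
perturbation of which has exactly one minimizer on the sphere. Its curvature
is dominated by that of the dual norm, so it can be used to perturb the
support function of $B_X$. The starting point is the feature of $c_0$
exploited in \cite{Luo}: a point of its ball can be moved in all but
finitely many coordinates. There it destroys maximizers. Here we give our
function the same feature in order to move minimizers to the sphere, and we
then remove the resulting ties. The idea of removing ties by means of new
coordinates goes back to Johnson \cite{Johnson}, and we glue convex
functions by smooth maxima as in \cite{Azagra}.

Theorem \ref{thm:positive} is proved in Section 3. The norm is built from
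planar norms that have infinite curvature in a dense set of directions. This
forces the variables of $r_D$ to separate, and then no farthest point can
exist at a minimum of $r_D$ unless $D$ is a singleton. The partial
conjugates used there are a device of Zaj\'{\i}\v{c}ek \cite{Zajicek}; see
\cite{BV} for related results on the discontinuities of metric projections.

\section{Proof of Theorem \ref{thm:negative}}

We first work on the compact cube
$Q=\prod_{j\ge1}[0,2^{-j}]\subset\ell_2$, ordered coordinatewise. The norm
of $\ell_2$ is denoted by $|\cdot|$, and $\pi_n$ is the projection onto the
first $2n$ coordinates. Let $\mathcal P$ be the class of functions
$P:Q\to\R$ for which there are a continuous map $\nabla P:Q\to\ell_2$ with
nonnegative coordinates and a constant $L$ such that
\begin{equation}\label{eq:remainder}
 0\le R_P(z,w):=P(z)-P(w)-\ip{\nabla P(w)}{z-w}\le L|z-w|^2,
 \qquad z,w\in Q.
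\end{equation}
Such functions are convex and increasing (in the weak sense), and the
coordinates of $\nabla P$ are the partial derivatives $\partial_jP$. Let
$L(P)$ be the least constant in \eqref{eq:remainder}, and put
\[
 d(P,G)=\max\Bigl\{\sup_Q|P-G|,\ \sup_Q|\nabla P-\nabla G|\Bigr\}.
\]
We have $P\circ\pi_n\in\mathcal P$ and $L(P\circ\pi_n)\le L(P)$. Since $Q$
and $\nabla P(Q)$ are compact, $d(P\circ\pi_n,P)\to0$.

Let $F\subset Q$ be compact. We say that $P\in\mathcal P$ \emph{isolates}
$F$ if for each $w\in Q\setminus F$ there is an increasing affine function
$\ell$ of finitely many coordinates such that $\ell<P$ on $F$ and
$\ell(w)>P(w)$. An \emph{$\eps$-modification of $P$ off $F$} is a function
$G\in\mathcal P$ such that
\[
 d(G,P)\le\eps,\quad L(G)\le L(P)+\eps,\quad
 (G,\nabla G)=(P,\nabla P)\text{ on }F,\quad G>P\text{ on }Q\setminus F.
\]

\begin{lemma}\label{lem:finite}
Suppose that $P$ isolates $F$. Let $\eps>0$, and let $\gamma$ be continuous
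on $Q$ and positive off $F$. There is an $\eps$-modification $G$ of $P$ off
$F$ such that $G<P+\gamma$ off $F$ and, for every compact
$K\subset Q\setminus F$, there is $n$ with $\nabla G=\pi_n\nabla G$ on $K$.
\end{lemma}

\begin{proof}
We may assume that $F\ne Q$. Let $\theta(s)=0$ for $s\le-1$,
$\theta(s)=(1+s)^2/4$ for $|s|\le1$, and $\theta(s)=s$ for $s\ge1$. For
$\eta>0$, the function $M_\eta(a,b)=b+\eta\,\theta((a-b)/\eta)$ is convex
and lies between $\max(a,b)$ and $\max(a,b)+\eta$. It equals $\max(a,b)$
when $|a-b|\ge\eta$. If $A,A'\in\mathcal P$, then
$M_\eta(A,A')\in\mathcal P$, and its gradient at each point is a convex
combination of $\nabla A$ and $\nabla A'$. As $\theta'$ is
$\frac12$-Lipschitz,
\begin{equation}\label{eq:smoothmax}
 L(M_\eta(A,A'))\le\max\{L(A),L(A')\}
 +\frac1{4\eta}\sup_Q|\nabla A-\nabla A'|^2.
\end{equation}

By the Lindel\"of property, there are increasing affine functions $\ell_i$
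of finitely many coordinates and numbers $\delta_i>0$, $i\ge1$, such that
the nonempty open sets $U_i=\{\ell_i-P>2\delta_i\}$ cover $Q\setminus F$ and
the compact sets $K_i=\{\ell_i-P\ge-2\delta_i\}$ miss $F$. For
$\eps_i\in(0,1)$ put $\eta_i=\eps_i\delta_i$ and
$a_i=\eps_id(\ell_i,P)+2\eta_i$. Both numbers are proportional to $\eps_i$,
so we can choose the $\eps_i$ successively to satisfy
\[
 a_1\le\eps,\qquad a_{i+1}\le\eta_i/2,\qquad
 a_i^2/\eta_i\le2^{-i}\eps,\qquad a_i<\min_{K_i}\gamma.
\]
In particular, $a_i\to0$. Choose $k_i$ with
$d(P\circ\pi_{k_i},P)\le\eta_i/2$, and define
\[
 A_i=(1-\eps_i)P\circ\pi_{k_i}+\eps_i\ell_i,\qquad
 G_{m+1,m}=P,\qquad G_{i,m}=M_{\eta_i}(A_i,G_{i+1,m})\quad(i\le m).
\]
Downward induction on $i$, using \eqref{eq:smoothmax}, gives
\[
 G_{i,m}\ge P,\quad d(A_i,G_{i+1,m})\le a_i,\quad d(G_{i,m},P)\le a_i,\quad
 L(G_{i,m})\le L(P)+\sum_{j\ge i}2^{-j}\eps.
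\]
Moreover, $|A_i-G_{i+1,m}-\eps_i(\ell_i-P)|\le\eta_i$. Consequently,
\begin{equation}\label{eq:switch}
 G_{i,m}=A_i\ \text{ on }U_i,\qquad
 G_{i,m}=G_{i+1,m}\ \text{ on }Q\setminus K_i,
\end{equation}
and the same identities hold for the gradients.

Thus $G_{1,m}$ and its gradient agree with those of $P$ on $F$. On $U_i$,
the function $G_{1,m}$ is independent of $m\ge i$, is a function of
$A_1,\dots,A_i$ alone, and is at least $A_i>P$. Hence $G_{1,m}$ and
$\nabla G_{1,m}$ converge pointwise to limits $G$ and $\nabla G$ that
satisfy \eqref{eq:remainder} with constant $L(P)+\eps$. On each $U_i$, the
map $\nabla G$ is continuous and is supported in a fixed finite set of
coordinates.

By \eqref{eq:switch}, $G$ and $\nabla G$ are within $a_i$ of $P$ and
$\nabla P$ outside $K_1\cup\dots\cup K_{i-1}$. This proves that $\nabla G$
is continuous at the points of $F$. It also gives
$G(w)-P(w)\le a_i<\gamma(w)$ when $K_i$ is the first of these sets that
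contains $w\notin F$.
\end{proof}

\begin{lemma}\label{lem:cylinders}
Suppose that $P$ isolates $F$, and let $\eps>0$. There are an
$\eps$-modification $G$ of $P$ off $F$, a continuous function
$t:Q\to[0,1)$ with zero set $F$, and integers $n_1<n_2<\cdots$ with the
following property. For $m\ge1$ and $w\in T_m:=\{2^{-m}\le t<2^{1-m}\}$, put
\[
 C(w)=\{z\in Q:\pi_{n_m}z=\pi_{n_m}w\}.
\]
Then $t$ and $G$ are constant on $C(w)$, and
\begin{equation}\label{eq:contact}
 \nabla G(w)=\pi_{n_m}\nabla G(w),\qquad
 \{z\in Q:R_G(z,w)=0\}=C(w).
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\eta\in(0,1/4)$. Apply Lemma \ref{lem:finite} with $\gamma=1$
to obtain an $\eta$-modification $G_2$ of $P$, and then with $\gamma=G_2-P$
to obtain an $\eta$-modification $G_1$ of $P$. Put $t=G_2-G_1$. Then
$0\le t\le\eta$, $|\nabla t|\le2\eta$, and the zero set of $t$ is $F$.
Choose increasing $n_m$ such that $\pi_{n_m}$ fixes $\nabla G_1$ and
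$\nabla G_2$ on $\{t\ge2^{-m-1}\}$. If $w\in T_m$, both functions have
derivative zero along a segment in $C(w)$ as long as $t\ge2^{-m-1}$. It
follows that $G_1$, $G_2$ and $t$ are constant on $C(w)$.

Take smooth functions $\beta_m:\R\to[0,1]$ that are positive exactly on
$(0,2^{1-m})$, and define
\[
 \Phi(w,\tau)=\tau^2+\sum_{m\ge1}\eps_m\beta_m(\tau)^2|\pi_{n_m}w|^2.
\]
Dropping the indices, the second derivative of $\beta(\tau)^2|\pi w|^2$ in a
direction $(v,\sigma)$ is
\[
 2\beta^2|\pi v|^2+8\beta\beta'\sigma\ip{\pi w}{\pi v}
 +(\beta^2)''\sigma^2|\pi w|^2.
\]
On $Q\times[0,1]$, this lies between $\beta^2|\pi v|^2-C_m\sigma^2$ and
$3\beta^2|\pi v|^2+C_m\sigma^2$ for a constant $C_m$. For sufficiently small
$\eps_m>0$, the function $\Phi$ is therefore $C^2$, and on $Q\times[0,1]$ we
have $|\nabla_w\Phi|\le\eta$ and
\begin{equation}\label{eq:hessian}
 \sigma^2+\sum_m\eps_m\beta_m(\tau)^2|\pi_{n_m}v|^2
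 \le\Phi''(w,\tau)[(v,\sigma),(v,\sigma)]\le3\sigma^2+\eta|v|^2.
\end{equation}
Also $\nabla_w\Phi\ge0$ there. Since $\Phi$ and its gradient vanish for
$\tau=0$, we get $0\le\partial_\tau\Phi\le3\tau$.

Set $G(w)=G_1(w)+\Phi(w,t(w))$, so that $G_1\le G\le G_2$. With
$\lambda=\partial_\tau\Phi(w,t(w))\in[0,1]$, we have
\begin{align*}
 \nabla G(w)&=(1-\lambda)\nabla G_1(w)+\lambda\nabla G_2(w)
 +\nabla_w\Phi(w,t(w)),\\
 R_G(z,w)&=(1-\lambda)R_{G_1}(z,w)+\lambda R_{G_2}(z,w)
 +R_\Phi\bigl((z,t(z)),(w,t(w))\bigr),
\end{align*}
where $R_\Phi$ is the first-order Taylor remainder of $\Phi$. By
\eqref{eq:hessian}, $G$ is an $\eps$-modification of $P$ off $F$ if $\eta$
is small enough.

For $w\in T_m$, we have $\beta_m(t(w))>0$ and $\beta_k(t(w))=0$ for $k>m$.
Hence $G$ is constant on $C(w)$, the first identity in \eqref{eq:contact}
holds, and $R_G(\cdot,w)=0$ on $C(w)$. Conversely, if $R_G(z,w)=0$, the term
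$R_\Phi$ vanishes. Then \eqref{eq:hessian} gives first $t(z)=t(w)$ and next
$\pi_{n_m}z=\pi_{n_m}w$.
\end{proof}

The sets $C(w)$ partition $Q\setminus F$. We call them \emph{cylinders}.

Now let $X$ be as in Theorem \ref{thm:negative}. It is reflexive and its
dual is strictly convex. Write $B=B_{X^*}$ and $S=S_{X^*}$. For each
$f\in S$ fix $u_f\in S_X$ with $f(u_f)=1$, and put
\[
 \Delta(g,f)=1-g(u_f),\qquad f,g\in S.
\]
Then $\Delta(g,f)>0$ for $g\neq f$. The next lemma transfers the geometry of
$B$ to $Q$.

\begin{lemma}\label{lem:coordinates}
There are continuous convex G\^ateaux differentiable functions $\psi_j$ on
$X^*$ and subspaces $Y_n\subset X^*$ with the following properties, where
$\Psi=(\psi_j)_{j\ge1}$ and $Z_r=\overline{\Psi(rB)}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $B$, we have $0\le\psi_j\le2^{-j}$ and $\|\psi_j'\|\le2^{-j}$. For
$f,g\in S$,
\[
 \psi_j(g)-\psi_j(f)-\psi_j'(f)(g-f)\le2^{-j}\Delta(g,f),\qquad
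 |\psi_j(g)-\psi_j(f)|^2\le2^{-j}\Delta(g,f).
\]
\item The map $\pi_n\Psi$ is constant on a segment $[f,g]$ if and only if
$g-f\in Y_n$.
\item There are $q\ge1$ and a lower semicontinuous convex increasing
function $V:Q\to(-\infty,\infty]$ such that $V(\Psi f)=\norm f^q$ for
$f\in B$.
\item For each $n$ and $0<r<r'<1$, there is a continuous map
$\kappa:\pi_nZ_r\times[0,\infty)\to Q$ such that
\[
 \pi_n\kappa(u,s)=u,\qquad V(\kappa(u,s))=1,\qquad
 \lim_{s\to\infty}\sup_u\operatorname{dist}(\kappa(u,s),Z_{r'})=0.
\]
Moreover, if $f\in B$ and $\pi_n\Psi f=u$, exactly one $k\in S\cap(f+Y_n)$
satisfies $\Psi k\le\kappa(u,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case} (a). Let $q$ be the conjugate exponent. Partition the measure
space into sets $\Omega_1,\Omega_2,\dots$ of finite positive measure. After
an isometric change of density, $\mu(\Omega_n)=1$ for all $n$. Put
\[
 \chi_1(s)=|s|^q,\qquad \chi_2(s)=\sqrt{1+|s|^{2q}}+\max(-s,0)^q,
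\]
\[
 \psi_{2n-1}(f)=c_n\int_{\Omega_n}\chi_1(f)\,d\mu,\qquad
 \psi_{2n}(f)=c_n\int_{\Omega_n}\chi_2(f)\,d\mu,
\]
with small constants $c_n>0$. Both $\chi_i$ are $C^1$ and satisfy
$|\chi_i'(s)|\le C|s|^{q-1}$ and $0\le\chi_i''(s)\le C\chi_1''(s)$ for
$s\ne0$. Here $C$ and $c$ denote positive constants depending only on $q$.
Let $b(s',s)=\chi_1(s')-\chi_1(s)-\chi_1'(s)(s'-s)$. Since
$u_f=|f|^{q-1}\operatorname{sgn}f$,
\[
 \int b(g,f)\,d\mu=q\,\Delta(g,f),\qquad f,g\in S.
\]
The first-order remainder of each $\chi_i$ is at most $Cb$. Taylor's formula
and homogeneity give $b(s',s)\ge c(|s|+|s'|)^{q-2}(s'-s)^2$, and therefore
\[
 |\chi_i(s')-\chi_i(s)|\le C(|s|+|s'|)^{q/2}\,b(s',s)^{1/2}.
\]
Integration and the Cauchy--Schwarz inequality now give (i), provided that
the $c_n$ are small enough.

Let $Y_n$ consist of the functions vanishing on
$H_n=\Omega_1\cup\dots\cup\Omega_n$. Then (ii) follows from the strict
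convexity of $\chi_1$, and (iii) holds with $V(w)=\sum_nw_{2n-1}/c_n$.

To prove (iv), write $s=j+\tau$ with an integer $j\ge0$ and $0\le\tau\le1$,
and put
\[
 e(s)=(1-\tau)^{1/q}\mathbf 1_{\Omega_{n+j+1}}
 +\tau^{1/q}\mathbf 1_{\Omega_{n+j+2}}.
\]
For $u\in\pi_nZ_r$ we have $V(u)\le r^q$. Let $a=(1-V(u))^{1/q}$ and
\[
 \kappa(u,s)=u+(I-\pi_n)\Psi(ae(s)).
\]
As $s\to\infty$, this tends uniformly to $u+(I-\pi_n)\Psi(0)$. That point
belongs to $Z_r$, because multiplication by $\mathbf 1_{H_n}$ preserves
$rB$. If $\pi_n\Psi f=u$, then $k=f\mathbf 1_{H_n}+ae(s)$ belongs to $S$ and
$\Psi k=\kappa(u,s)$.

Suppose that $k'\in S\cap(f+Y_n)$ and $\Psi k'\le\Psi k$. As both norms are
one, $|k'|^q$ and $|k|^q$ have the same integral $m_l$ on every $\Omega_l$.
For $l>n$, we then have $\int_{\Omega_l}\chi_2(k')\,d\mu\le\sqrt{1+m_l^2}$.
The equality case of Jensen's inequality shows that $k'=m_l^{1/q}=k$ on
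$\Omega_l$. Thus $k'=k$.

\emph{Case} (b). Choose $C$ such that $\rho_X(t)\le Ct^2$ for all $t>0$. For
$x\in S_X$, $f,g\in S$ and $t\in\R$,
\[
 2-\Delta(g,f)+t(g-f)(x)=g(u_f+tx)+f(u_f-tx)\le2+2Ct^2.
\]
Hence $|(g-f)(x)|^2\le8C\Delta(g,f)$. Take a dense sequence $(x_n)$ in
$S_X$, and put
\[
 \psi_{2n-1}(f)=c_n(1+f(x_n)),\qquad \psi_{2n}(f)=c_n(1-f(x_n)),\qquad
 Y_n=\{x_1,\dots,x_n\}^\perp.
\]
For small $c_n>0$, properties (i)--(iii) hold with $q=1$ and
$V(w)=\sup_n\max(w_{2n-1},w_{2n})/c_n-1$. Note that $\Psi k'\le\Psi k$ holds
only when $k'=k$.

The map $\pi_n\Psi$ identifies the ball of radius $r$ in $X^*/Y_n$ with
$\pi_nZ_r$. For every $\lambda>1$, a quotient map has a continuous right
inverse that increases norms by a factor of at most $\lambda$
\cite[Proposition 7.2]{Michael}. So there is a norm-continuous map
$\sigma:\pi_nZ_r\to r'B$ with $\pi_n\Psi\sigma(u)=u$. Choose linearly
independent vectors $e(j)\in S\cap Y_{n+j}$, $j\ge0$, join consecutive ones
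by segments, and normalize. This gives a continuous curve
$e:[0,\infty)\to S$ with $e(s)\in Y_{n+j}$ for $s\ge j$. There is a unique
$a=a(u,s)>0$ such that $\sigma(u)+ae(s)\in S$, and it depends continuously
on $(u,s)$. Set
\[
 \kappa(u,s)=\Psi(\sigma(u)+ae(s)).
\]
For $s\ge j$, its first $2(n+j)$ coordinates agree with those of
$\Psi\sigma(u)\in Z_{r'}$. This proves (iv).
\end{proof}

\begin{lemma}\label{lem:function}
There are a function $\varphi:B\to[0,1]$ and vectors $v_f\in B_X$ such that
\begin{equation}\label{eq:domination}
 \varphi(g)\le\varphi(f)+(g-f)(v_f)+2\Delta(g,f),\qquad f,g\in S,
\end{equation}
and, for every $x\in X$, the function $g\mapsto\varphi(g)+g(x)$ attains its
infimum over $S$ at exactly one point.
\end{lemma}

\begin{proof}
\emph{Step 1: the induction.} We construct $P_i\in\mathcal P$ and increasing
compact sets $F_i\subset Q$ such that $P_i$ isolates $F_i$. Start with
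$P_0=0$ and $F_0=\emptyset$. Given $P_{i-1}$ and $F_{i-1}$, let $P_i$ be the
$2^{-i}$-modification supplied by Lemma \ref{lem:cylinders}, with its
associated $t$, $n_m$, $T_m$ and cylinders. Choose radii
\[
 1>r_0>r_1>r_2>\dots>1-2^{-i},
\]
and let $\kappa_m$ be the map in Lemma \ref{lem:coordinates}(iv) for
$(n,r,r')=(n_m,r_m,r_{m-1})$. If a cylinder $C\subset T_m$ meets $Z_{r_m}$,
define
\[
 \kappa_C=\kappa_m\Bigl(\pi_{n_m}w,\frac1{2^{1-m}-t(w)}\Bigr)\in C,
 \qquad w\in C.
\]
This does not depend on the choice of $w$. Let $E$ consist of $F_{i-1}$, all
the sets $T_m\cap Z_{r_m}$, and all the points $\kappa_C$. Then
$E\supset Z_{1-2^{-i}}$.

We check that $E$ is closed. Suppose that $z_l\in E$ and
$z_l\to z\notin F_{i-1}$. Since $t(z)>0$, we may pass to a subsequence for
which $z_l\in\{w_l,\kappa_{C(w_l)}\}$, where $w_l\in T_m\cap Z_{r_m}$, the
index $m$ is fixed, and $w_l\to w$. Then $t(w)=t(z)$. If $t(z)<2^{1-m}$,
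continuity gives $z\in\{w,\kappa_{C(w)}\}\subset E$. If $t(z)=2^{1-m}$, then
$m\ge2$ and the second argument of $\kappa_m$ tends to infinity. In this
case $z\in T_{m-1}\cap Z_{r_{m-1}}\subset E$.

For a probability measure $\nu$ on $E$, let $b_\nu\in Q$ be its barycenter.
Put
\[
 K=\Bigl\{(z,s)\in\R^{\N}\times\R:\ z\le b_\nu\text{ and }
 s\ge\int P_i\,d\nu\text{ for some }\nu\Bigr\},
\]
\[
 F_i=\{w\in Q:(w,P_i(w))\in K\}.
\]
In the product topology, $K$ is the sum of a compact convex set and a closed
convex cone. So $K$ is closed and convex, and $F_i$ is a compact set
containing $E$.

If $w\in Q\setminus F_i$, the Hahn--Banach theorem gives a finitely
supported sequence $a$ and numbers $c,\alpha$ such that
\[
 \ip az-cs<\alpha<\ip aw-cP_i(w),\qquad (z,s)\in K.
\]
The form of $K$ forces $a\ge0$ and $c\ge0$. On the compact graph of
$P_i|_{F_i}$, these inequalities survive a small increase of $c$, so we may
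take $c>0$. The function $\ell(z)=(\ip az-\alpha)/c$ shows that $P_i$
isolates $F_i$. This completes the induction.

\emph{Step 2: the part of $F_i$ in a cylinder.} Let $C\subset T_m$ be a
cylinder of the $i$th stage that meets $F_i$. We claim that $\kappa_C$ is
defined and that, for $w\in C$ with $V(w)=1$,
\begin{equation}\label{eq:selection}
 w\in F_i\quad\Longleftrightarrow\quad w\le\kappa_C.
\end{equation}
Take any $w\in C\cap F_i$ and a corresponding measure $\nu$. Then
\[
 0\ge\int P_i\,d\nu-P_i(w)
 =\int R_{P_i}(z,w)\,d\nu(z)+\ip{\nabla P_i(w)}{b_\nu-w}.
\]
Both terms on the right are nonnegative. By \eqref{eq:contact}, $\nu$ is
concentrated on $E\cap C$. Hence $\kappa_C$ is defined, and
$E\cap C=(C\cap Z_{r_m})\cup\{\kappa_C\}$. If $V(w)=1$, then
$1\le V(b_\nu)\le\int V\,d\nu$. Since $V\le r_m^q<1$ on $Z_{r_m}$ and
$V(\kappa_C)=1$, the measure $\nu$ is the point mass at $\kappa_C$. Thus
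$w\le\kappa_C$. The converse follows by using this point mass, because $P_i$
is constant on $C$.

\emph{Step 3: the function $\varphi$.} The sequence $(P_i)$ converges in the
metric $d$ to some $P\in\mathcal P$ with $0\le P\le1$, $|\nabla P|\le1$ and
$L(P)\le1$. For every $i$,
\begin{equation}\label{eq:limit}
 (P,\nabla P)=(P_i,\nabla P_i)\ \text{ on }F_i,\qquad
 P>P_i\ \text{ on }Q\setminus F_i.
\end{equation}
For $f\in B$, define
\[
 \varphi(f)=P(\Psi f),\qquad
 v_f=\sum_j\partial_jP(\Psi f)\,\psi_j'(f)\in B_{X^{**}}=B_X.
\]
The function $\varphi$ is convex and continuous, and
\begin{equation}\label{eq:split}
\begin{split}
 \varphi(g)-\varphi(f)-(g-f)(v_f)={}&R_P(\Psi g,\Psi f)\\
 &+\sum_j\partial_jP(\Psi f)
 \bigl[\psi_j(g)-\psi_j(f)-\psi_j'(f)(g-f)\bigr].
\end{split}
\end{equation}
All terms on the right are nonnegative. Lemma \ref{lem:coordinates}(i) gives
\eqref{eq:domination}. Together with dominated convergence, it also shows
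that $v_f$ is the G\^ateaux derivative of $\varphi$ at $f$ when $\norm f<1$.

\emph{Step 4: the minimizers.} Fix $x\in X$. By weak compactness,
$\varphi+x$ attains its minimum on $B$. Suppose that a minimizer $f$ has
$\norm f<1$. Then $v_f=-x$, and $\Psi f\in F_i\setminus F_{i-1}$ for some
$i$. Let $C\subset T_m$ be the cylinder of the $i$th stage that contains
$\Psi f$, and put $n=n_m$. By Step 2 and Lemma \ref{lem:coordinates}(iv),
there is exactly one $k\in S\cap(f+Y_n)$ with $\Psi k\le\kappa_C$. By
\eqref{eq:selection}, $\Psi k\in C\cap F_i$, so $\varphi(k)=\varphi(f)$. By
\eqref{eq:contact}, \eqref{eq:limit} and Lemma \ref{lem:coordinates}(ii),
$v_f$ annihilates $Y_n$, so $k(x)=f(x)$. Thus $k$ is also a minimizer. We
have shown that the minimum over $B$ is always attained on $S$.

Suppose now that $k_1\ne k_2$ are minimizers in $S$. Their midpoint $f$ is a
minimizer with $\norm f<1$; let $i$, $C$, $n$ and $k$ be as above. For every
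$g\in[k_1,k_2]$, the left side of \eqref{eq:split} is zero. By
\eqref{eq:limit},
\[
 0=R_P(\Psi g,\Psi f)=(P-P_i)(\Psi g)+R_{P_i}(\Psi g,\Psi f).
\]
Both summands vanish, and hence $\Psi g\in F_i\cap C$. Lemma
\ref{lem:coordinates}(ii) gives $k_1,k_2\in f+Y_n$, and \eqref{eq:selection}
gives $\Psi k_1,\Psi k_2\le\kappa_C$. Therefore $k_1=k=k_2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
We may assume that $\eps<1/4$. With $\varphi$ and $v_f$ from Lemma
\ref{lem:function}, put
\[
 h=1-\eps\varphi,\qquad
 y_f=\bigl(h(f)+\eps f(v_f)\bigr)u_f-\eps v_f,\qquad f\in S.
\]
The coefficient of $u_f$ is at least $1-2\eps$. Thus $f(y_f)=h(f)$ and, by
\eqref{eq:domination},
\begin{equation}\label{eq:support}
\begin{split}
 g(y_f)&\le h(f)-\eps(g-f)(v_f)-(1-2\eps)\Delta(g,f)\\
 &\le h(g)-(1-4\eps)\Delta(g,f)<h(g),\qquad g\in S\setminus\{f\}.
\end{split}
\end{equation}
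In particular, the points $y_f$ are distinct. Define
\[
 D_0=\{y_f:f\in S\},\qquad
 D=\{y\in X:g(y)\le h(g)\text{ for all }g\in S\}.
\]
The set $D$ is closed and convex, $D_0\subset D$, and
$(1-\eps)B_X\subset D\subset B_X$.

Fix $x\in X$. By Lemma \ref{lem:function}, applied to $x/\eps$, the function
$h(g)-g(x)$ attains its supremum $M$ over $S$ at a unique point $k$. Given
$y\in D$, choose $g\in S$ with $g(y-x)=\norm{y-x}$. Then
\[
 \norm{y-x}\le h(g)-g(x)\le M,
\]
and $\norm{y-x}=M$ forces $g=k$ and $k(y)=h(k)$. On the other hand,
$\norm{y_k-x}\ge k(y_k-x)=M$. By \eqref{eq:support}, $y_k$ is the only
farthest point from $x$ in $D_0$. Hence $D_0$ is uniquely remotal.

Every farthest point $y$ in $D$ satisfies $k(y-x)=\norm{y-x}=M$. If $X$ is
strictly convex, this gives $y=x+Mu_k$, so $D$ is uniquely remotal as well.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}

A norm $N$ on $\R^2$ is \emph{absolute} if $N(a,b)=N(|a|,|b|)$, and
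\emph{normalized} if $N(1,0)=N(0,1)=1$. The space $\R\oplus_NY$ is
$\R\times Y$ with the norm $N(a,\norm y)$. Its dual is
$\R\oplus_{N^*}Y^*$. We call a smooth absolute norm $N$ \emph{singular} if
\begin{equation}\label{eq:singular}
 \lim_{a\to c}\frac{N(a,1)-N(c,1)-\partial_1N(c,1)(a-c)}{(a-c)^2}=\infty
\end{equation}
for a dense set of $c\in\R$. We begin by constructing the norm.

\begin{lemma}\label{lem:norm}
Let $\omega$ and $\eps$ be as in Theorem \ref{thm:positive}. There is a
uniformly convex and uniformly smooth space $X=(\ell_2,\norm\cdot)$ with
$|\cdot|\le\norm\cdot\le(1+\eps)|\cdot|$ and $\rho_X=O(\omega)$ that has the
following property. If $(e_n)$ are the coordinate vectors, normalized in
$X$, and $X_n=\overline{\operatorname{span}}\{e_j:j\ge n\}$, then
\[
 \norm{ae_n+y}=N_n(a,\norm y),\qquad a\in\R,\quad y\in X_{n+1},
\]
where each $N_n$ is a normalized singular norm.
\end{lemma}

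\begin{proof}
Replacing $\omega(t)$ by $\min(\omega(t),t^{3/2})$, we may assume that
$\rho_X=O(\omega)$ implies uniform smoothness. Call a norm $K$-smooth if
\[
 \norm{y+v}^2+\norm{y-v}^2\le2\norm y^2+2K\norm v^2
\]
for all $y,v$. Its modulus of smoothness is then at most $Kt^2/2$.

Suppose that $Y$ is $K_2$-smooth, that $N\ge|\cdot|$ is absolute, and that
$\nabla(N^2)$ is $2K_1$-Lipschitz. Then $\R\oplus_NY$ is
$K_1(1+K_2)$-smooth. Indeed, write $\norm{y\pm v}=m\pm d$. Then
$|d|\le\norm v$ and $0\le m^2-\norm y^2\le K_2\norm v^2$. Since
$\partial_2(N^2)(a,b)\le2K_1b$ for $b\ge0$, we obtain
\begin{align*}
 \tfrac12\sum_\pm N(a\pm s,m\pm d)^2&\le N(a,m)^2+K_1(s^2+d^2)\\
 &\le N(a,\norm y)^2+K_1(1+K_2)(s^2+\norm v^2).
\end{align*}

For $c\ne0$, $M\ge1$ and $0<\delta\le1$, consider the square of an absolute
norm
\[
 H_{c,M,\delta}(a,b)=M\delta\Bigl(\sqrt{(a-cb)^2+\delta^2b^2}
 +\sqrt{(a+cb)^2+\delta^2b^2}\Bigr)^2.
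\]
Fix $c$ and $M$. On the Euclidean unit circle, the two square roots and
their gradients are $O(1)$, and their Hessians are $O(1/\delta)$. Hence
$H_{c,M,\delta}\le C\delta(a^2+b^2)$ and $\nabla H_{c,M,\delta}$ is$C$-Lipschitz, with $C$ independent of $\delta$. Direct differentiation also
gives
\begin{equation}\label{eq:spike}
 \partial_1^2H_{c,M,\delta}(c,1)\ge4M|c|.
\end{equation}

Enumerate $\N\times(\mathbb Q\setminus\{0\})\times\N$ as
$(n_i,c_i,M_i)_{i\ge1}$. Given $\delta_1,\dots,\delta_i$, put
\[
 N_{n,i}(a,b)^2=a^2+b^2+\sum_{j\le i,\ n_j=n}H_{c_j,M_j,\delta_j}(a,b).
\]
Define seminorms on $\ell_2$ by $\norm z_{n,i}=|(z_j)_{j\ge n}|$ when $n$
exceeds $n_1,\dots,n_i$, and by downward recursion
\[
 \norm z_{n,i}=N_{n,i}(z_n,\norm z_{n+1,i})
\]
otherwise. The recursion shows that $\norm\cdot_{1,i}^2-|\cdot|^2$ is convex
and nonnegative. Let $\rho_i$ be the modulus of smoothness of
$\norm\cdot_{1,i}$, and fix $A$ such that $t^2\le A\omega(t)$ on $(0,1]$. We
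choose the $\delta_i$ so that
\begin{equation}\label{eq:stage}
 \norm\cdot_{1,i}\le\bigl(1+(1-2^{-i})\eps\bigr)|\cdot|,\qquad
 \rho_i\le(2-2^{-i})A\omega\ \text{ on }(0,1].
\end{equation}

These bounds hold for $i=0$. At stage $i$, the observations above give
$\rho_i(t)\le C_it^2$, with $C_i$ independent of $\delta_i$. So the second
bound holds on an interval $(0,t_i]$ that is independent of $\delta_i$.
Furthermore,
\[
 \norm\cdot_{1,i-1}\le\norm\cdot_{1,i}\le(1+O(\delta_i))\norm\cdot_{1,i-1},
\]
so $\rho_i\to\rho_{i-1}$ uniformly on $(0,1]$ as $\delta_i\to0$. Since
$\omega\ge\omega(t_i)>0$ on $[t_i,1]$, a small $\delta_i$ gives
\eqref{eq:stage}.

As $i\to\infty$, the seminorms $\norm\cdot_{n,i}$ and the norms $N_{n,i}$
increase to finite limits $\norm\cdot_{n,\infty}$ and $N_{n,\infty}$, which
satisfy the same recursion. Put $\norm\cdot=\norm\cdot_{1,\infty}$. The
required estimates follow from \eqref{eq:stage}, and uniform convexity
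follows from the convexity of $\norm\cdot^2-|\cdot|^2$.

On $X_n$, the norm is a constant multiple of $\norm\cdot_{n,\infty}$. Hence
the asserted formula holds with a normalized norm $N_n$ obtained from
$N_{n,\infty}$ by rescaling the axes, and both norms are smooth. Let
$c\in\mathbb Q\setminus\{0\}$. For every $M\in\N$, the function
$N_{n,\infty}^2$ is the sum of some $H_{c,M,\delta}$ and a convex function.
By \eqref{eq:spike}, the limit \eqref{eq:singular} is infinite for
$N_{n,\infty}^2$, and therefore also for $N_{n,\infty}$. Thus $N_n$ is
singular.
\end{proof}

Recall that $f$ is an $\eta$-subgradient of a convex function $r$ at $z$ if
\[
 r(z')\ge r(z)+f(z'-z)-\eta\qquad\text{for all }z',
\]
and that $\partial r(z)$ is the set of $0$-subgradients. If $r$ is
Fr\'echet differentiable at $z$, it follows from the definition that
$\eta$-subgradients at $z$ converge in norm to $r'(z)$ as $\eta\to0$. We say
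that $r$ has \emph{property} (U) if no $\partial r(z)$ contains two distinct
functionals of norm one.

\begin{lemma}\label{lem:rigidity}
Let $Z=\R\oplus_NY$ be separable, uniformly convex and smooth, where
$Y\ne\{0\}$ and $N$ is normalized and singular. Let $D\subset Z$ be nonempty
and bounded, let $D'$ be its projection on $Y$, and suppose that $r_D$ has
property \textup{(U)}. Then $r_{D'}$ has property \textup{(U)}. Moreover, if
$(t,x)$ minimizes $r_D$ and $(\alpha,\xi)\in\partial r_D(t,x)$ has norm one,
then $x$ minimizes $r_{D'}$, $\alpha=0$, and $\xi\in\partial r_{D'}(x)$.
\end{lemma}

\begin{proof}
Write $r=r_D$ and $\nu(\lambda)=N^*(\lambda,1)$. The norms $N$ and $N^*$ are
smooth, strictly convex, absolute and normalized. Consequently, $\nu$ is
differentiable, $\lambda\mapsto\lambda/\nu(\lambda)$ is a homeomorphism of
$\R$ onto $(-1,1)$, and $\nu(\lambda)-\lambda\to0$ as $\lambda\to\infty$.
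For $x\in Y$, define
\[
 g_\alpha(x)=\min_{t\in\R}\bigl(r(t,x)-\alpha t\bigr)\quad(|\alpha|<1),
 \qquad
 W(\lambda,x)=\sup_{(s,y)\in D}\bigl(\norm{x-y}-\lambda s\bigr).
\]
Both functions are convex and $1$-Lipschitz in $x$. The function $W$ is
jointly convex, and $W(0,\cdot)=r_{D'}$. If $|\alpha|<1$ and $(\alpha,\xi)$
is an $\eta$-subgradient of $r$ at $(t,x)$, then $\xi$ is an
$\eta$-subgradient of $g_\alpha$ at $x$.

\emph{Step 1: $r(\cdot,x)$ is differentiable for a dense set of $x\in Y$.}
A continuous convex function on a space with separable dual is Fr\'echet
differentiable on a dense $G_\delta$ set \cite{Asplund68}. It is therefore
enough to consider $x$ at which every $g_\alpha$ with rational $\alpha$ is
Fr\'echet differentiable. Suppose that $r(\cdot,x)$ has one-sided
derivatives $\alpha_-<\alpha_+$ at some $t$. Put $z=(t,x)$ and $e=(1,0)$.
Choose $d_k^\pm\in D$ and $f_k^\pm\in S_{Z^*}$ such that
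\[
 f_k^\pm(z\pm e/k-d_k^\pm)\ge r(z\pm e/k)-k^{-2}.
\]
The functionals $f_k^\pm$ are $(3/k)$-subgradients of $r$ at $z$, and
$f_k^-(e)\le\alpha_-+1/k$, $f_k^+(e)\ge\alpha_+-1/k$. Pass to a subsequence
along which both $f_k^\pm(e)$ converge.

Fix rationals $\alpha_-<\alpha_1<\alpha_2<\alpha_+$. For $j=1,2$ and large
$k$, a convex combination of $f_k^-$ and $f_k^+$ has first coordinate
$\alpha_j$. Its second coordinate is a $(3/k)$-subgradient of $g_{\alpha_j}$
at $x$, and so converges in norm. The coefficients of the two combinations
have different limits, so $f_k^-$ and $f_k^+$ themselves converge in norm.
Their limits are distinct elements of $\partial r(z)$ of norm one, contrary
to (U).

\emph{Step 2: for all $\lambda\in\R$ and $x\in Y$,}
\begin{equation}\label{eq:duality}
 W(\lambda,x)=\min_{t\in\R}\bigl(\nu(\lambda)r(t,x)-\lambda t\bigr)
 =\nu(\lambda)\,g_{\lambda/\nu(\lambda)}(x).
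\end{equation}
The inequality $\lambda t+W(\lambda,x)\le\nu(\lambda)r(t,x)$ follows from
the definition of $N^*$. By continuity, it suffices to prove the reverse
inequality for $x$ as in Step 1 and a suitable $t$. Put
$\alpha=\lambda/\nu(\lambda)$, and let $t$ minimize $r(t,x)-\alpha t$.
Choose $(s_k,y_k)\in D$ and pairs $(\alpha_k,\beta_k)$, with $\beta_k\ge0$
and $N^*(\alpha_k,\beta_k)=1$, such that
\[
 \alpha_k(t-s_k)+\beta_k\norm{x-y_k}\longrightarrow r(t,x).
\]
Every cluster point of $(\alpha_k)$ is a subgradient of $r(\cdot,x)$ at $t$,
and hence equals $\alpha$. Thus
$(\alpha_k,\beta_k)\to(\lambda,1)/\nu(\lambda)$, which gives
$\nu(\lambda)r(t,x)\le\lambda t+W(\lambda,x)$.

\emph{Step 3: for all $\lambda\in\R$ and $x,x'\in Y$,}
\begin{equation}\label{eq:separation}
 W(\lambda,x')-W(\lambda,x)=r_{D'}(x')-r_{D'}(x).
\end{equation}
Let $t$ attain the minimum in \eqref{eq:duality}. For every $\delta\in\R$,
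\begin{equation}\label{eq:upper}
 W(\lambda+\delta,x)-W(\lambda,x)
 \le\bigl(\nu(\lambda+\delta)-\nu(\lambda)\bigr)r(t,x)-\delta t.
\end{equation}
The convex function $W(\cdot,x)$ is therefore differentiable, and hence
$C^1$. Since $\nu(\lambda)>|\lambda|$, the number $r(t,x)$ stays bounded
when $\lambda$ is fixed and $x$ ranges over a bounded set.

The functional $(\lambda,1)$ attains its norm in a unique direction
$(c(\lambda),1)$, and $\lambda\mapsto c(\lambda)$ is a homeomorphism of
$\R$. Fix $\lambda$ such that $c=c(\lambda)$ satisfies \eqref{eq:singular};
these values of $\lambda$ are dense. The function
$\chi(a)=\nu(\lambda)N(a,1)-\lambda a-1$ satisfies
$\chi(a)/(a-c)^2\to\infty$ as $a\to c$. For small $\delta$ and
$a=c(\lambda+\delta)$,
\[
 \nu(\lambda+\delta)-\nu(\lambda)=\frac{\delta a-\chi(a)}{N(a,1)}
 \le\frac{\delta c}{N(c,1)}+C|\delta||a-c|-\frac{\chi(a)}C
 \le\frac{\delta c}{N(c,1)}+o(\delta^2).
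\]
Put $b(y)=\partial_\lambda W(\lambda,y)$. By \eqref{eq:upper}, there is a
function $\eta(\delta)$, tending to zero as $\delta\downarrow0$, such that
\begin{equation}\label{eq:flat}
 W(\lambda\pm\delta,y)\le W(\lambda,y)\pm\delta b(y)+\eta(\delta)\delta^2,
 \qquad y\in[x,x'].
\end{equation}

Let $x_j=x+(j/k)(x'-x)$ for $0\le j\le k$, and put
\[
 \gamma_j=W(\lambda,x_j)+W(\lambda,x_{j+1})
 -2W\Bigl(\lambda,\frac{x_j+x_{j+1}}2\Bigr).
\]
The derivative of the convex function $s\mapsto W(\lambda,x+s(x'-x))$ has
total variation at most $2\norm{x'-x}$, so
$\sum_{j<k}\gamma_j\le\norm{x'-x}/k$. Convexity of $W$ between
$(\lambda+\delta,x_j)$ and $(\lambda-\delta,x_{j+1})$, together with
\eqref{eq:flat}, gives
\[
 \delta\bigl(b(x_{j+1})-b(x_j)\bigr)\le\gamma_j+2\eta(\delta)\delta^2.
\]
Summing over $j$ and taking $\delta=M/k$, we obtain
\[
 b(x')-b(x)\le\frac{\norm{x'-x}}M+2M\eta(M/k).
\]
Let $k\to\infty$ and then $M\to\infty$, and interchange $x$ and $x'$. This
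gives $b(x')=b(x)$. Thus the $C^1$ function $W(\cdot,x')-W(\cdot,x)$ has
derivative zero on a dense set. It is constant, which proves
\eqref{eq:separation}.

\emph{Step 4: conclusion.} For $\lambda=0$, formula \eqref{eq:duality} says
that $r_{D'}(x)=\min_tr(t,x)$. If $t$ attains this minimum, then
\begin{equation}\label{eq:inclusion}
 \partial r_{D'}(x)=\{\zeta\in Y^*:(0,\zeta)\in\partial r(t,x)\}.
\end{equation}
Hence $r_{D'}$ has property (U). Now let $(t,x)$ and $(\alpha,\xi)$ be as in
the statement. Then $x$ minimizes $r_{D'}$, and by \eqref{eq:inclusion} it
remains only to show that $\alpha=0$.

Suppose first that $|\alpha|<1$, and write $\alpha=\lambda/\nu(\lambda)$.
Then $\norm\xi=1/\nu(\lambda)$ and $\xi\in\partial g_\alpha(x)$. By
\eqref{eq:duality} and \eqref{eq:separation},
$\nu(\lambda)\xi\in\partial r_{D'}(x)$. Therefore $(0,\nu(\lambda)\xi)$ is
an element of $\partial r(t,x)$ of norm one, and (U) gives $\alpha=0$.

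Finally, we exclude $|\alpha|=1$. By reflection, we may assume that
$\alpha=1$; then $\xi=0$. Put $m=r(t,x)$. The set $\partial r(t,x)$ contains
the segment from $(0,0)$ to $(1,0)$, so \eqref{eq:duality} gives
\[
 W(\lambda,x)=m\nu(\lambda)-\lambda t,\qquad\lambda\ge0.
\]
Dividing by $\lambda$ and letting $\lambda\to\infty$, we find
$(s_k,y_k)\in D$ with $t-s_k\to m$. Since $N(t-s_k,\norm{x-y_k})\le m$,
strict convexity of $N$ forces $y_k\to x$. Hence
$W(\lambda,x')\ge\norm{x'-x}+\lambda(m-t)$ for all $x'\in Y$. By
\eqref{eq:separation},
\[
 r_{D'}(x')-r_{D'}(x)\ge\norm{x'-x}-m\bigl(\nu(\lambda)-\lambda\bigr).
\]
Letting $\lambda\to\infty$ shows that $\partial r_{D'}(x)$ contains all of
$S_{Y^*}$. This contradicts property (U) for $r_{D'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $X$ be the space in Lemma \ref{lem:norm}. Suppose that $D\subset X$ is
uniquely remotal and has more than one point. Then $r_D>0$. Denote the
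farthest point from $z$ by $y(z)$. The norming functional of $z-y(z)$ is an
element of $\partial r_D(z)$ of norm one.

It is the only such element. Indeed, let $f\in\partial r_D(z)\cap S_{X^*}$,
choose $u\in S_X$ with $f(u)=1$, and put $y=y(z+u)$. Then
\[
 r_D(z)+1\le\norm{z+u-y}\le\norm{z-y}+1\le r_D(z)+1.
\]
Thus $y=y(z)$ and, by strict convexity, $z-y(z)=r_D(z)u$. Since $X$ is
smooth, this determines $f$. Hence $r_D$ has property (U).

The function $r_D$ is continuous, convex and coercive on a reflexive space,
so it attains its minimum at some $z$. Let $f\in\partial r_D(z)$ have norm
one. Apply Lemma \ref{lem:rigidity} successively to the decompositions
$X_n=\R e_n\oplus_{N_n}X_{n+1}$ and to the corresponding projections of $D$
and $z$. It gives $f(e_n)=0$ for every $n$. Therefore $f=0$, a
contradiction.
\end{proof}

\noindent\textbf{Statement of AI Use.} This paper, including its proofs, was
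written by an AI system (Claude).

\end{document}
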